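\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dimF}{\dim_{\mathrm F}}
\newcommand{\bfe}{\mathbf{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Sharp Fourier decay estimates for measures supported on singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Fourier dimension of the set of vectors in $\R^n$, $n\ge4$, whose uniform Diophantine exponent is at least a given large number. We also show that singular matrices have positive Fourier dimension, with asymptotically sharp bounds, and that Khintchine's singular vectors support a Rajchman measure for every approximating function.
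\end{abstract}

\section{Introduction and Background}

\subsection{Fourier decay on Diophantine sets}
The \textbf{Fourier dimension} $\dimF E$ of a Borel set $E\subset\R^d$ is the supremum of the $s\in[0,d]$ for which some probability measure with $\mu(E)=1$ satisfies $|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}$. It is at most the Hausdorff dimension, and $E$ is a \textbf{Salem set} when the two agree. A \textbf{Rajchman measure} is one whose Fourier transform vanishes at infinity.

Kaufman \cite{Kaufman81} proved that the well-approximable numbers form a Salem set. He averages bump functions over fractions with many prime denominators. A fixed frequency is divisible by few of these denominators, so the average has small Fourier coefficients, and this persists when such averages are multiplied together. Fraser and Nguyen \cite{FN} spread the denominators over many scales, so that a frequency also meets few of the scales. In this way they obtain nearly optimal decay, and a Rajchman measure on the $\psi$-approximable numbers for every $\psi$, extending a result of Bluhm \cite{Bluhm}.

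Well-approximable vectors and matrices were treated by Hambrook and Yu \cite{HY} and Cai and Hambrook \cite{CH}. Recent work covers Duffin--Schaeffer sets \cite{TZ} and exactly approximable matrices \cite{HLW}. In all these problems good approximations are required only infinitely often, so consecutive scales can be placed as far apart as one likes. We study sets on which good approximations are required at \emph{every} scale.

\subsection{Some problems on singular systems}
For a real $m\times n$ matrix $A$, let
\[\psi_A(t)=\min\{\|Au\|:u\in\Z^n,\ 0<|u|\le t\},\]
where $\|\cdot\|$ is the distance to $\Z^m$. Dirichlet's theorem gives $\psi_A(t)\lesssim t^{-n/m}$. The matrix is \textbf{singular} if $t^{n/m}\psi_A(t)\to0$. The set $\Sing_{m,n}$ of singular matrices is carried to $\Sing_{n,m}$ by transposition \cite[Chapter V]{Cassels}. We exclude $m=n=1$, where it consists of the rationals.

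Its Hausdorff dimension is $mn(1-\frac1{m+n})$. This was proved by Cheung \cite{Cheung} for pairs, by Cheung and Chevallier \cite{CC} for vectors, and in general by Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} and Das, Fishman, Simmons and Urba\'nski \cite{DFSU}.

\begin{problem}\label{p1}
Does $\Sing_{m,n}$ have positive Fourier dimension? Is it a Salem set?
\end{problem}

For a row vector $x\in\R^n$, the \textbf{uniform exponent} $\hat w(x)$ and the \textbf{ordinary exponent} $w(x)$ are the lower and upper limits of $-\log\psi_x(t)/\log t$ as $t\to\infty$. Put
\[\Sing_n(\sigma)=\{x\in\R^n:\hat w(x)\ge\sigma\},\qquad\sigma>n.\]
The Hausdorff dimensions associated with uniform exponents in the plane were found in \cite{BCC,DFSU}.

\begin{problem}\label{p2}
What is the Fourier dimension of $\Sing_n(\sigma)$?
\end{problem}

Khintchine \cite{Khintchine} discovered that, for $n\ge2$, the function $\psi_x$ can decay arbitrarily fast even though $x$ lies on no rational hyperplane.

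\begin{problem}\label{p3}
For which $\psi$ do the vectors with $\psi_x\le\psi$ support a Rajchman measure?
\end{problem}

These are the Fourier analogues of the questions answered in the works just cited. We know of no earlier construction of even a Rajchman measure on singular vectors. We solve Problem \ref{p2} for $n\ge4$ and all large $\sigma$, Problem \ref{p3} completely, and Problem \ref{p1} except for the Salem property when $m+n=3$. We do not determine the exact value of $\dimF\Sing_{m,n}$.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$, and $\tau(d)$ for the number of divisors of $d$. We use the bound $\tau(d)\lesssim_\epsilon d^\epsilon$ freely. Given $\sigma>0$, $L>1$ and $U\ge2$, put
\[U_k=U^{L^k},\qquad M_k=U_{k+1}^{\sigma},\qquad B_k=U_kM_k=U_k^{1+\sigma L}.\]
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $m,n,\sigma,L,\epsilon$. They do not depend on $k$ or $\xi$, nor on $U$ until it has been fixed. Fix a smooth $\phi\ge0$ supported in $(-\frac12,\frac12)$ with $\int\phi=1$ and $\hat\phi\ge0$.

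\section{Results}
Our main result concerns Problem \ref{p2}.

\begin{theorem}\label{thmA}
Let $n\ge4$, and let $\sigma$ be sufficiently large in terms of $n$. Define $L>1$ by $1+L+\dots+L^{n-1}=\sigma$. Then
\[\dimF\Sing_n(\sigma)=\frac{2n}{1+L+\dots+L^{n}}.\]
\end{theorem}

\begin{remark}
The value is asymptotic to $2n\sigma^{-n/(n-1)}$ as $\sigma\to\infty$. The upper bound holds for all $n\ge2$ and $\sigma>n$. For the lower bound we randomize a chain of linear forms following the regular systems of Schmidt and Summerer, which are known to be realized by actual vectors \cite{Roy,MM}. The denominators in such a chain cannot be chosen independently. The divisor argument of \cite{Kaufman81,FN} is used to show that the chain still spreads evenly over the rational directions.
\end{remark}

We turn to Problem \ref{p1}. By transposition we may take $m\ge n$.

\begin{theorem}\label{thmB}
If $m\ge n\ge1$ and $m\ge2$, then
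\[2\left(\frac{\sqrt{mn(m+n-1)}-n}{m+n}\right)^2\le\dimF\Sing_{m,n}\le\frac{2mn}{m+n}.\]
\end{theorem}

\begin{remark}
The ratio of the two bounds tends to $1$ as $m+n\to\infty$. For vectors in $\R^d$ they are $2(\frac{d-1}{d+1})^2$ and $\frac{2d}{d+1}$. The upper bound shows that $\Sing_{m,n}$ is not Salem if $m+n\ge4$. By the criterion of \cite{DEL}, the lower bound produces singular matrices all of whose entries are normal to every base.
\end{remark}

The last result answers Problem \ref{p3}. Its proof inserts the average over widely separated scales from \cite{FN} into Khintchine's construction.

\begin{theorem}\label{thmC}
Let $n\ge2$, and let $\psi:[1,\infty)\to(0,\infty)$ be nonincreasing. There is a compactly supported Rajchman probability measure $\mu$ on $\R^n$ such that $\psi_x(t)\le\psi(t)$ for all $x\in\supp\mu$ and $t\ge1$.
\end{theorem}

A Rajchman measure gives no mass to hyperplanes, so almost every such $x$ is totally irrational. The measures constructed for Theorems \ref{thmA} and \ref{thmB} also have compact support inside the sets in question.

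\section{Convolution stability lemmas}
The first lemma controls the repeated convolutions that arise in Theorem \ref{thmB}. Given $u_k\in\Z^n$ with $|u_k|\lesssim U_k$, define functions on $\R^n/\Z^n$ by $f_0=1$ and
\begin{equation}\label{fK}
f_K(x)=\prod_{k=1}^K\sum_{p\in\Z}M_k\,\phi\big(M_k(u_k\cdot x-p)\big).
\end{equation}

\begin{lemma}\label{stab1}
The coefficients $\hat f_K(\xi)$ are nonnegative and nondecreasing in $K$. With $\theta=\sigma L/(L-1)$, we have for all $N\ge0$ and $\epsilon>0$
\[\sum_{\eta\in\Z^n}\hat f_K(\eta)(1+|\eta|/B_K)^N\lesssim_N U_{K+1}^{\theta+\epsilon}.\]
In particular, $\hat f_K(\xi)\lesssim|\xi|^{-n}$ when $|\xi|\ge B_K^{1+\epsilon}$.
\end{lemma}
\begin{proof}
The coefficient $\hat f_K(\eta)$ is the sum of $\prod_k\hat\phi(j_k/M_k)$ over the representations $\eta=\sum_{k\le K}j_ku_k$ with $j_k\in\Z$. This gives the first assertion. For any such representation, $1+|\eta|/B_K\le\prod_k(1+C|j_k|/M_k)$. The weighted sum is therefore at most $\prod_{k\le K}C_NM_k\le C_N^KU_{K+1}^\theta$, and $C_N^K\lesssim_N 2^{\epsilon L^K}$. The last assertion follows on taking $N$ large.
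\end{proof}

The second lemma is for Theorem \ref{thmC}.

\begin{lemma}\label{stab2}
Let $\mu_k$ be probability measures on a fixed compact set, and let $R_k\uparrow\infty$. Suppose that $|\hat\mu_{k+1}-\hat\mu_k|\le2^{-k}$ for $|\xi|\le R_k$, and $|\hat\mu_{k+1}|\le2^{1-k}$ for $|\xi|\ge R_k$. Then $\mu_k$ converges weakly to a Rajchman probability measure $\mu$.
\end{lemma}
\begin{proof}
The transforms converge locally uniformly. For $R_k\le|\xi|\le R_{k+1}$ we have $|\hat\mu(\xi)|\le2^{1-k}+\sum_{j>k}2^{-j}$.
\end{proof}

\section{Two arithmetic lemmas}
\begin{lemma}\label{expsum}
Let $\lambda\ge1$, $N\ge2$ and $\beta,T\in\R$, with $0<F:=|T|/N\le N^\lambda$. If $|t+\beta|\sim N$ on an interval $I$, then
\[\Big|\sum_{t\in I\cap\Z}e\Big(\frac{T}{t+\beta}\Big)\Big|\lesssim_\lambda N\Big(F^{-1/2}+N^{-1/(2(\lambda+2)^2)}\Big).\]
\end{lemma}
\begin{proof}
The $r$th derivative of the phase has constant sign and size $\sim_r\lambda_r:=FN^{-r}$. If $F\le N$, van der Corput's second derivative test gives the bound $N\lambda_2^{1/2}+\lambda_2^{-1/2}\lesssim NF^{-1/2}$. For $r\ge3$ and any $\epsilon'>0$, Heath-Brown's theorem \cite[Theorem 1]{HB} bounds a sum of length $O(N)$, under this hypothesis on the $r$th derivative, by a constant times
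\[N^{1+\epsilon'}\Big(\lambda_r^{\frac1{r(r-1)}}+N^{-\frac1{r(r-1)}}+N^{-\frac2{r(r-1)}}\lambda_r^{-\frac2{r^2(r-1)}}\Big).\]
If $F>N$, choose $3\le r\le\lambda+2$ with $N^{-2}\le\lambda_r\le N^{-1}$. The bracket is then $O(N^{-2/(3r(r-1))})$, so the sum is $O(N^{1-1/(2r^2)})$.
\end{proof}

\begin{lemma}\label{sieve}
Forbid at most one residue class modulo each prime factor of $d\ge1$. Then any $\tau(d)^2+1$ consecutive integers include one that is not forbidden.
\end{lemma}
\begin{proof}
By inclusion and exclusion, $H$ consecutive integers include at least $H\prod_{p\mid d}(1-1/p)-\tau(d)\ge H/\tau(d)-\tau(d)$ allowed ones.
\end{proof}

\section{Single-step estimates}
\subsection{Single-step estimates for Theorem \ref{thmA}}\label{chain}
Let $n\ge4$, let $L$ be large in terms of $n$, and let $\sigma=1+\dots+L^{n-1}$. Fix $0<\epsilon<1/L$, and then a large $U$. We have
\[B_k=U_kU_{k+1}\cdots U_{k+n},\qquad U_kU_{k-1}\cdots U_{k-j}\le U_k^2\quad(j\ge0).\]
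Let $\bfe_k$ be the standard basis vector whose index is congruent to $k$ modulo $n$. Let $Q_k$ and $Q_k^*$ be the cubes centered at $\bfe_k$ with sides $1/(100n)$ and $1/(50n)$. Vectors taken from $n$ consecutive cubes $Q_k^*$ form a uniformly invertible matrix, by diagonal dominance.

\paragraph{The random chain.}
We construct integer affine forms $\ell_k(x)=u_k\cdot x+c_k$. Start with $\ell_{-n-1}=1$ and $\ell_k(x)=\bfe_k\cdot x$ for $-n\le k\le-1$. For $k\ge0$ we will set
\[\ell_k=\ell_{k-n-1}+a_1\ell_{k-1}+\dots+a_n\ell_{k-n}\]
with random integers $a_i$. Any $n+1$ consecutive forms are then a basis of the integer affine forms, and their determinant is a nonrandom sign. The vector $u_k$ lies in
\[\Lambda_k=u_{k-n-1}+\Z u_{k-1}+\dots+\Z u_{k-n}.\]
Let $y_k$ be uniformly distributed in $Q_k$ and independent of the earlier steps. We will maintain two properties:
\begin{gather}
u_k=U_ky_k+O(U_{k-1}^3)\in U_kQ_k^*,\label{size}\\
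u_{k-n+2},\dots,u_k\text{ are linearly independent modulo every prime.}\label{prim}
\end{gather}
Step $k$ has two parts.

\emph{Rounding.} Write $U_ky_k=u_{k-n-1}+\sum_i\alpha_iu_{k-i}$ with real $\alpha_i$, and replace each $\alpha_i$ by $\lfloor\alpha_i\rfloor$. Then increase the coefficient of $u_{k-n+1}$ by the least amount for which the resulting vector $u^\circ$ satisfies \eqref{prim} in place of $u_k$.

The increase is $O(U_k^\epsilon)$. Indeed, a prime at which \eqref{prim} fails divides $\det(u_{k-n+1},\dots,u_{k-1},u^\circ)$. This integer is nonzero, is $O(U_k^2)$, and does not depend on the coefficient being changed. By \eqref{prim} at step $k-1$, each prime forbids at most one residue class, so Lemma \ref{sieve} applies.

\emph{Spreading.} Define the nonrandom function
\[W_k(u)=\E\big[\,|\det(u_{k-n},\dots,u_{k-1})|\,\mathbf 1_{u\in\Lambda_k}\big],\]
and call $u$ \emph{crowded} if $W_k(u)>U_k^\epsilon$. Consider the block
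\[\mathcal B_k=\{u^\circ+h_1u_{k-1}+h_2u_{k-2}:1\le h_1,h_2\le\lceil U_{k-1}^2\rceil\}.\]
Step $k$ is \emph{good} if at least half of $\mathcal B_k$ is uncrowded. In that case choose $u_k$ uniformly among the uncrowded elements. Otherwise choose it uniformly in $\mathcal B_k$.

Property \eqref{size} holds because $U$ is large. Spreading preserves \eqref{prim}, because $n\ge4$. Note that $a_n=\lfloor\alpha_n\rfloor$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by the steps up to $k$.

\paragraph{The limit point.}
Let $x_k$ be the common zero of $\ell_{k+1},\dots,\ell_{k+n}$. Define $d_k$, $q_k$ and $z_k\in\Z^n$ by
\[d_k=\det(u_{k+1},\dots,u_{k+n}),\qquad q_k=|d_k|,\qquad z_k\cdot u=\det(u_{k+1},\dots,u_{k+n-1},u).\]
For $k\ge1$ we have $q_kx_k\in\Z^n$, $q_k\sim M_k$ and $|z_k|\sim U_{k+1}\cdots U_{k+n-1}$.

Unimodularity gives $\ell_k(x_k)=\pm1/d_k$. The recurrence then gives $\ell_{k+n}(x_{k-1})=\pm1/d_{k-1}$. Since $x_k-x_{k-1}$ is parallel to $z_k$ and $\ell_{k+n}(x_k)=0$,
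\begin{equation}\label{incr}
x_k-x_{k-1}=\pm\frac{z_k}{d_{k-1}d_k}=\frac1{B_k}\Psi_k\Big(\frac{u_k}{U_k},\dots,\frac{u_{k+n}}{U_{k+n}}\Big).
\end{equation}
Here the signs are nonrandom, and the $\Psi_k$ are nonrandom functions, uniformly bounded and uniformly Lipschitz on the products of the cubes $Q_j^*$. Thus $X=\lim x_k$ exists, and
\[|X-x_k|\lesssim B_{k+1}^{-1},\qquad|\ell_k(X)|\lesssim U_{k+1}^{-\sigma}.\]
It follows that $X$ always lies in a fixed compact subset of $\Sing_n(\sigma)$.

If $a_n$ is the last coefficient chosen at step $k+n$, then
\begin{equation}\label{AP}
d_k=z_k\cdot u_{k-1}+a_n\,z_k\cdot u_k,\qquad z_k\cdot u_k=\pm d_{k-1}.
\end{equation}
The integers $z_k\cdot u_{k-1}$ and $z_k\cdot u_k$ are coprime. This is because $z_k$ is primitive by \eqref{prim}, while $u_{k-1},\dots,u_{k+n-1}$ generate $\Z^n$.

For large $k$, conditionally on $\mathcal F_{k-1}$, the vector $\alpha$ at step $k$ is uniform in a parallelepiped. This parallelepiped contains, and is contained in, boxes with sides $\sim U_k/U_{k-i}$. Hence $a_n$ ranges over an interval of length $O(U_k/U_{k-n})$ and takes each value with probability $O(U_{k-n}/U_k)$. The rounding has $O(U_k^\epsilon)$ preimages, and spreading uses at least half of a block, so
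\begin{equation}\label{cond}
\PP(u_k=u\mid\mathcal F_{k-1})\lesssim U_k^{-n+\epsilon}q_{k-n-1}\mathbf 1_{u\in\Lambda_k}\lesssim U_k^{-n}U_{k-1}^3.
\end{equation}

\begin{lemma}\label{crowd}
For large $k$ and every $u\in\Z^n$,
\[\PP(u_k=u,\text{ step $k$ is good})\lesssim U_k^{-n+2\epsilon},\qquad\PP(\text{step $k$ is not good})\lesssim U_{k-2}^{-1/2}.\]
\end{lemma}
\begin{proof}
The first estimate follows from \eqref{cond} and the definition of crowding.

For the second, take an independent copy of the chain, marked with primes, and let $\E'$ be expectation over it. Put $j=k-n-1$, $q'=q'_j$, $v'=q'x'_j$ and $z'=z'_j$. All $u\in\Lambda'_k$ give the same residue $u\cdot v'$ modulo $q'$. This is a linear congruence in $(h_1,h_2)$, and $q'\lesssim U_{k-1}^2$. So the proportion of $\mathcal B_k$ lying in $\Lambda_k'$ is $O(g/q')$, where
\[g=\gcd(q',\,u_{k-1}\cdot v',\,u_{k-2}\cdot v').\]
The average of $W_k$ over $\mathcal B_k$ is therefore $O(\E'g)$.

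By \eqref{incr}, $q'_{j-1}v'\equiv\pm z'\pmod{q'}$. Thus $g$ divides both
\[A_i=u_{k-i}\cdot z'=\det(u'_{k-n},\dots,u'_{k-2},u_{k-i}),\qquad i=1,2.\]
These integers do not depend on step $k-1$ of the primed chain, whereas $q'$ does. Condition on the unprimed chain and on the primed steps up to $k-2$, and put $N=U_{k-1}/U_{k-n-1}$. By \eqref{AP} and coprimality, a given $r\ge1$ divides $q'$ with probability $O(1/r+1/N)$. If $A_i\ne0$, summing over the divisors of $A_i$ shows that the conditional expectation of $g$ is
\begin{equation}\label{div}
\lesssim\tau(|A_i|)\Big(1+\frac{\min(|A_i|,\,U_{k-1}\cdots U_{k-n})}{N}\Big).
\end{equation}

If $A_2\ne0$, then $|A_2|\lesssim U_{k-2}^3\le N$, and \eqref{div} is $O(U_k^{\epsilon/2})$. If $A_2=0$, we use $A_1$, which is nonzero by \eqref{size}. Then \eqref{div} is $O(U_{k-2}U_{k-3}^3)$.

It remains to bound the probability that $A_2=0$. Condition on both chains up to step $k-3$, and write $\mathbf w=(u'_{k-n},\dots,u'_{k-3})$. The integer linear map
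\[\pi(u)=\big(\det(\mathbf w,u,\bfe_{k-1}),\ \det(\mathbf w,\bfe_{k-2},u)\big)\]
has kernel $\operatorname{span}\mathbf w$. We have $A_2=0$ exactly when $\pi(u_{k-2})$ and $\pi(u'_{k-2})$ are linearly dependent. Both have size $O(Y)$, where $Y=U_{k-2}U_{k-3}^2$. There are $O(Y^2\log Y)$ dependent pairs of this size in $\Z^2$, and each fiber of $\pi$ contains $O(U_{k-2}^{n-2})$ possible vectors. By \eqref{cond},
\[\PP(A_2=0)\lesssim Y^2\log Y\cdot U_{k-2}^{-4}U_{k-3}^6\lesssim U_{k-2}^{-2}U_{k-3}^{11}.\]
Consequently
\[\E\,\E'[g\mathbf 1_{A_2=0}]\lesssim U_{k-2}^{-1}U_{k-3}^{14}\le U_{k-2}^{-1/2}.\]
By Markov's inequality, $\E'g\lesssim U_k^{\epsilon/2}$ outside an event of probability $O(U_{k-2}^{-1/2})$. When this bound holds and $k$ is large, at most half of $\mathcal B_k$ is crowded.
\end{proof}

\begin{lemma}\label{osc}
Let $i$ be large, $1\le\Gamma\le U_{i+2}$ and $|\xi|\le\Gamma B_{i+1}$. Put $F_i=|\xi\cdot z_i|/(|z_i|B_i)$. Then
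\[\big|\E[e(-\xi\cdot X)\mid\mathcal F_{i+n-1}]\big|\lesssim\Gamma\big(F_i^{-1/2}+U_{i+2}^{-1/20}\big).\]
\end{lemma}
\begin{proof}
We may assume $F_i\ge1$. Put $K=i+n$ and $N=U_K/U_i$, and write
\[X=x_{i-1}+(x_i-x_{i-1})+(x_{i+1}-x_i)+O(B_{i+2}^{-1}).\]
The first term is $\mathcal F_{K-1}$-measurable. By \eqref{incr} and \eqref{AP},
\[-\xi\cdot(x_i-x_{i-1})=\frac T{a_n+\beta}.\]
Here $a_n=\lfloor\alpha_n\rfloor$ is chosen at step $K$, and $T,\beta$ are $\mathcal F_{K-1}$-measurable. Moreover $|a_n+\beta|\sim N$ and $|T|/N\sim F_i\le U_K^{L+1}$.

In the third term, use \eqref{incr} and replace $u_K/U_K$ and $u_{K+1}/U_{K+1}$ by $y_K$ and $y_{K+1}$. This replacement and the last term together change the phase by $O(\Gamma U_{i+2}^{-1})$. We are left with
\[\E\Big[e\Big(\frac T{\lfloor\alpha_n\rfloor+\beta}\Big)h(y_K,y_{K+1})\,\Big|\,\mathcal F_{K-1}\Big],\]
where $|h|=1$ and $h$ is $O(\Gamma)$-Lipschitz.

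Fix $y_{K+1}$ and $\alpha_1,\dots,\alpha_{n-1}$. Then $\alpha_n$ runs over an interval of length $O(N)$, on which $h$ has variation $O(\Gamma)$. Integrate by parts and apply Lemma \ref{expsum} with $\lambda=2L$. The integral in $\alpha_n$ is
\[\lesssim\Gamma N\big(F_i^{-1/2}+N^{-1/(10L^2)}\big).\]
The projection of the parallelepiped onto the first $n-1$ coordinates has volume $O(1/N)$ times that of the parallelepiped, so averaging removes the factor $N$. Finally,
\[N^{-1/(10L^2)}\le U_{K-2}^{-1/20}\le U_{i+2}^{-1/20},\]
because $n\ge4$.
\end{proof}

\subsection{Single-factor estimate for Theorem \ref{thmB}}
Let $\mathcal U_k$ consist of the vectors in $\Z^n$ whose first coordinate is a prime in $(U_k,2U_k]$ and whose other coordinates lie in $[1,U_k]$. Then $\#\mathcal U_k\gtrsim U_k^n/\log U_k$. In \eqref{fK}, take the $u_k$ independent and uniform in $\mathcal U_k$.

\begin{lemma}\label{single}
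If $K\ge1$ and $|\xi|\le B_K^2$, then $\E[\hat f_K(\xi)-\hat f_{K-1}(\xi)]\lesssim U_K^{\theta-n+\epsilon}$.
\end{lemma}
\begin{proof}
The difference equals
\[\sum_\eta\hat f_{K-1}(\eta)\sum_{j\ne0}\hat\phi(j/M_K)\mathbf 1_{ju_K=\xi-\eta}.\]
Suppose that $ju=\zeta$ with $j\neq0$ and $u\in\mathcal U_K$. The first coordinate of $u$ is a prime factor of $\zeta_1\ne0$, and it determines $j$ and $u$. For $\zeta=\xi-\eta$, the number of such pairs is therefore $O((1+|\eta|/B_{K-1})\log B_K)$. Average over $u_K$ and apply Lemma \ref{stab1}.
\end{proof}

\subsection{Single-step estimate for Theorem \ref{thmC}}
A \emph{segment measure} $\nu$ is the image of a probability measure $p(s)\,ds$, with $p\in C_c^\infty(\R)$, under a map $s\mapsto z+sb$ with $z\in\mathbb Q^n$ and $b\in\Z^n\setminus\{0\}$. A \emph{normal} of $\nu$ is a nonzero $u\in\Z^n$ such that $u\cdot x\in\Z$ on the line $z+\R b$. Since $n\ge2$, arbitrarily long normals exist.

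\begin{lemma}\label{segment}
Let $\nu$ be a segment measure with normal $u$, let $O\supset\supp\nu$ be open, and let $R\ge1$ and $N\in\mathbb N$. There is a finite convex combination $\nu'=\sum\lambda_\alpha\nu_\alpha$ of segment measures, with normals $u_\alpha$ of length at least $R$, such that
\begin{enumerate}
\item[(a)] $\supp\nu_\alpha\subset O\cap\{x:\|u\cdot x\|<\psi(|u_\alpha|)\}$;
\item[(b)] $|\hat\nu'(\xi)-\hat\nu(\xi)|\le2/N$ for $|\xi|\le R$;
\item[(c)] $|\hat\nu'(\xi)|\le|\hat\nu(\xi)|+(n+1)/N$ for all $\xi$;
\item[(d)] $\sum\lambda_\alpha|\hat\nu_\alpha(\xi)|\le n/N$ for all large $|\xi|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b_l=(1,l,\dots,l^{n-1})$ for $1\le l\le N$. Any $n$ of these are independent. Hence there is $c>0$ such that, for each $\xi$, we have $|\xi\cdot b_l|\ge c|\xi|$ for all but at most $n-1$ values of $l$. Let $\kappa_{\rho,l}$ be the image of $\phi(s)\,ds$ under $s\mapsto\rho sb_l$, and let $\kappa_\rho$ be its average over $l$. For fixed $\rho>0$ and large $|\xi|$,
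\begin{equation}\label{dirs}
\frac1N\sum_l|\hat\kappa_{\rho,l}(\xi)|\le\frac nN.
\end{equation}
Let $\nu^{(q)}$ be the probability measure with atoms at the points $z+jb/q$, $j\in\Z$, and weights proportional to $p(j/q)$. It converges weakly to $\nu$ as $q\to\infty$.

Set $T_0=R$, and make the following choices for $i=1,\dots,N$.
\begin{itemize}
\item Choose $q_i$ with $|\widehat{\nu^{(q_i)}}-\hat\nu|\le1/N$ for $|\xi|\le T_{i-1}$. Choose normals of length at least $R$ for the finitely many lines through its atoms in the directions $b_l$.
\item Choose $\rho_i$ so small that $|\hat\kappa_{\rho_i}-1|\le1/N$ for $|\xi|\le T_{i-1}$, and that the translates of the $\kappa_{\rho_i,l}$ to these atoms satisfy (a).
\item Choose $T_i>T_{i-1}$ so that \eqref{dirs} holds for $\rho=\rho_i$ and $|\xi|\ge T_i$.
\end{itemize}
Put $\nu'=N^{-1}\sum_i\nu^{(q_i)}*\kappa_{\rho_i}$. The transform of the $i$th convolution is within $2/N$ of $\hat\nu(\xi)$ if $|\xi|\le T_{i-1}$. It is at most $n/N$ in modulus if $|\xi|\ge T_i$. For each $\xi$, at most one scale $i$ escapes both cases. This proves (b) and (c), and \eqref{dirs} gives (d).
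\end{proof}

\section{Fourier decay of the limit measures}
\subsection{Construction of $\mu$ for Theorem \ref{thmA}}
We use the chain of Section \ref{chain}. By Lemma \ref{crowd}, there is $K_0$ such that the event $\Omega$ that all steps $k\ge K_0$ are good has probability at least $1/2$. Let $\mu$ be the law of $X$ conditioned on $\Omega$, and put $\gamma=n/(1+\sigma L)$. We will prove
\begin{equation}\label{goal}
\big|\E[e(-\xi\cdot X)\mathbf 1_\Omega]\big|\lesssim|\xi|^{-\gamma+2\epsilon}.
\end{equation}
Since $\epsilon$ is arbitrarily small, this gives the lower bound in Theorem \ref{thmA}.

Put $C_0=2n(n+3)$. Given a large frequency $\xi$, define $k$, $s$ and $\Gamma$ by
\[B_kU_k^{C_0}\le|\xi|<B_{k+1}U_{k+1}^{C_0},\qquad s=|\xi|^{-\gamma},\qquad\Gamma=\max(1,|\xi|/B_{k+1}).\]
Since $L$ is large, $\gamma C_0\le1$. We claim that
\begin{equation}\label{num}
s\ge U_{k+1}^{-n-1},\qquad\Gamma\le U_{k+1}^{C_0},\qquad|\xi|/B_k\ge\Gamma^2s^{-n-3}.
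\end{equation}
The first two inequalities follow from the definitions and $B_j^\gamma=U_j^n$. For the third, if $\Gamma=1$ use
\[s^{-1}=U_k^n(|\xi|/B_k)^\gamma\le(|\xi|/B_k)^{n/C_0+\gamma}\le(|\xi|/B_k)^{1/(n+3)}.\]
If $\Gamma>1$, use $|\xi|/B_k\ge U_{k+2}=U_{k+1}^L$ and the first two inequalities.

Let $\Omega_k$ be the event that steps $K_0,\dots,k+3$ are good. It belongs to $\mathcal F_{k+n-1}$, because $n\ge4$. By Lemma \ref{crowd}, $\PP(\Omega_k\setminus\Omega)\lesssim U_{k+2}^{-1/2}\le s$. We may therefore replace $\Omega$ by $\Omega_k$ in \eqref{goal}.

For $1\le j\le n-1$, let $\delta_j$ be the distance from $\xi/|\xi|$ to the span of $u_{k+1},\dots,u_{k+j}$. We split $\Omega_k$ into three events, all in $\mathcal F_{k+n-1}$:
\begin{align*}
\mathrm I&:\quad\delta_1\ge s^3,\quad\delta_{n-1}\ge s^{n+1};\\
\mathrm{II}&:\quad\delta_1\ge s^3,\quad\delta_{n-1}<s^{n+1};\\
\mathrm{III}&:\quad\delta_1<s^3.
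\end{align*}

\paragraph{Estimate for I.}
Here $F_k=\delta_{n-1}|\xi|/B_k\ge\Gamma^2s^{-2}$ by \eqref{num}. Lemma \ref{osc} with $i=k$ bounds the contribution by $O(s+\Gamma U_{k+2}^{-1/20})=O(s)$.

\paragraph{Estimate for II.}
On this event, $\delta_j<s\delta_{j-1}$ for some $2\le j\le n-1$. Let $V$ be the span of $\xi,u_{k+1},\dots,u_{k+j-1}$. It is a proper subspace, and it is $\mathcal F_{k+j-1}$-measurable. We have
\[\delta_j\ge\delta_{j-1}\frac{\operatorname{dist}(u_{k+j},V)}{|u_{k+j}|}.\]
By \eqref{size}, $y_{k+j}$ is then within $O(s+U_{k+1}^{3-L})=O(s)$ of $V$. Hence $\PP(\mathrm{II})\lesssim s$.

\paragraph{Estimate for III.}
Here $y_{k+1}$ is within $O(s^3+U_k^3/U_{k+1})$ of the line $\R\xi$. If $s\ge U_{k+1}^{-3/4}$, this has probability $O(s)$, and we are done.

Suppose that $s<U_{k+1}^{-3/4}$, so that $\delta_1<U_{k+1}^{-9/4}$. Nonparallel integer vectors of length $O(U_{k+1})$ make an angle $\gtrsim U_{k+1}^{-2}$, and $u_{k+1}$ is primitive by \eqref{prim}. Thus $u_{k+1}$ is determined by $\xi$ up to sign. Step $k+1$ is good, so Lemma \ref{crowd} gives
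\[\PP(\mathrm{III})\lesssim U_{k+1}^{-n+2\epsilon}.\]
If $\Gamma=1$, this is at most $sU_{k+1}^{2\epsilon}$.

If $\Gamma>1$, then $s=U_{k+1}^{-n}\Gamma^{-\gamma}$, and we need a further saving. On III the frequency is nearly parallel to $u_{k+1}$, and $|u_{k+1}\cdot z_{k+1}|=q_k\sim|u_{k+1}||z_{k+1}|$. Hence $F_{k+1}\sim\Gamma$. Apply Lemma \ref{osc} with $i=k+1$, and with $1$ in place of $\Gamma$, as we may since $|\xi|\le B_{k+2}$. The contribution of III is
\[\lesssim U_{k+1}^{-n+2\epsilon}\big(\Gamma^{-1/2}+U_{k+3}^{-1/20}\big)\lesssim U_{k+1}^{-n+2\epsilon}\Gamma^{-\gamma}=sU_{k+1}^{2\epsilon}.\]
Since $U_{k+1}\le|\xi|$, the three estimates prove \eqref{goal}.

\subsection{Construction of $\mu$ for Theorem \ref{thmB}}
Choose $\sigma>n/m$ and $L>1$ with $\theta<n$, and let $\epsilon$ be small. Put $r(\xi)=\lim_K\hat f_K(\xi)$. By Lemma \ref{single}, $\E[r(0)-1]\le1/2$ once $U$ is large. The event $G=\{r(0)\le2\}$ then has probability at least $1/2$. On $G$ we have $0\le r(\xi)\le2$ for all $\xi$, because $f_K\ge0$.

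For large $\xi\in\Z^n$, take the largest $K$ with $B_K^{1+\epsilon}\le|\xi|$. Lemmas \ref{stab1} and \ref{single} give
\[\E\,r(\xi)\lesssim|\xi|^{-n}+\sum_{j>K}U_j^{\theta-n+\epsilon}\lesssim|\xi|^{-\gamma},\qquad\gamma=\frac{n-\theta-\epsilon}{(1+\epsilon)(1+\sigma L)}.\]

On the torus of $m\times n$ matrices $A$ with rows $A_i$, consider the densities $\E[\mathbf 1_G\prod_if_K(A_i)]$. Their Fourier coefficients converge, so they have a weak limit $\mu_0$, of mass at least $1/2$. If $\Xi$ is an integer matrix with rows $\xi_i$, the longest of which is $\xi$, then
\[0\le\hat\mu_0(\Xi)=\E\Big[\mathbf 1_G\prod_ir(\xi_i)\Big]\le2^{m-1}\E\,r(\xi)\lesssim|\Xi|^{-\gamma}.\]
For every $A\in\supp\mu_0$ and every $k$, some $u\in\mathcal U_k$ satisfies $\|Au\|\lesssim U_{k+1}^{-\sigma}$. Hence $\psi_A(t)\lesssim t^{-\sigma}$, and $A$ is singular.

Lift $\mu_0$ periodically and multiply it by a smooth compactly supported $\chi\ge0$ that is positive on the unit cube. The resulting Fourier transform is $\sum_\Xi\hat\mu_0(\Xi)\hat\chi(\cdot-\Xi)$, which has the same decay. Normalizing gives the required measure.

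Finally, let $\epsilon\to0$ and $\sigma\to n/m$, with
\[L=1+z,\qquad z=\frac{n+\sqrt{mn(m+n-1)}}{(m-1)n}.\]
Since $(m-1)z>1$, we have $\theta<n$ for $\sigma$ near $n/m$, and
\[\gamma\longrightarrow\frac{n((m-1)z-1)}{z(m+n+nz)}=\left(\frac{\sqrt{mn(m+n-1)}-n}{m+n}\right)^2.\]
This is the lower bound in Theorem \ref{thmB}.

\subsection{Construction of $\mu$ for Theorem \ref{thmC}}
Start with a segment measure $\mu_0$ on the first coordinate axis, with normal $\bfe_2$, and a bounded open neighborhood of its support. Suppose that $\mu_k=\sum\lambda_\nu\nu$ is a finite convex combination of segment measures. Suppose also that each $\nu$ has a normal and an open neighborhood $O_\nu$ of its support, and that
\[\sum\lambda_\nu|\hat\nu(\xi)|\le2^{-k}\quad\text{for }|\xi|\ge R_k,\]
where $R_k>k$ increases with $k$.

Apply Lemma \ref{segment} to each $\nu$, with $O=O_\nu$, $R=R_k$ and $N=(n+1)2^{k+1}$. Let $\mu_{k+1}=\sum\lambda_\nu\nu'$. Give each new piece an open neighborhood whose closure lies in the set in (a). Property (d) continues the induction. Properties (b) and (c) give the hypotheses of Lemma \ref{stab2}, so the limit $\mu$ is a Rajchman measure.

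Let $x\in\supp\mu$ and $t\ge1$, and take $k>t+1$. The point $x$ lies in the closure of the neighborhood of some piece of $\mu_k$. Let $u^{(0)},\dots,u^{(k)}$ be the normals of that piece's ancestors and of the piece itself. By (a),
\[\|u^{(j)}\cdot x\|<\psi(|u^{(j+1)}|)\qquad(j<k).\]
Also $|u^{(0)}|=1$ and $|u^{(k)}|>t$. Taking the last $j$ with $|u^{(j)}|\le t$ gives $\psi_x(t)\le\psi(t)$. This proves Theorem \ref{thmC}.

\section{Upper bounds for the Fourier dimension}
The upper bounds use a standard first moment estimate; compare \cite{HY}.

\begin{lemma}\label{first}
Let $\mu$ be a probability measure on the $m\times n$ matrices with $|\hat\mu(\Xi)|\lesssim|\Xi|^{-\gamma}$, where $0<\gamma<m$. For $u\in\Z^n\setminus\{0\}$ and $0<\delta\le1$,
\[\mu\{A:\|Au\|\le\delta\}\lesssim\delta^m+(\delta/|u|)^\gamma.\]
\end{lemma}
\begin{proof}
Majorize the indicator of $\{\|y\|\le\delta\}$ by a periodized smooth bump $h$ with $|\hat h(j)|\lesssim\delta^m(1+\delta|j|)^{-m-1}$. Then
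\[\int h(Au)\,d\mu(A)=\sum_{j\in\Z^m}\hat h(j)\hat\mu(-ju^T).\]
The term $j=0$ is $O(\delta^m)$. Since $|ju^T|=|j||u|$, the other terms sum to $O((\delta/|u|)^\gamma)$.
\end{proof}

\begin{proof}[Upper bound in Theorem \ref{thmB}]
Suppose that $\mu$ has decay exponent $\gamma>mn/(m+n)$. We may assume $\gamma<\min(m,n)$. For $0<\eta<1$, summing Lemma \ref{first} over $|u|\le t$ gives
\[\mu\{\psi_A(t)\le\eta t^{-n/m}\}\lesssim\eta^m+t^{n-\gamma(m+n)/m}.\]
The last term tends to zero as $t\to\infty$. Fatou's lemma gives $\mu(\Sing_{m,n})\lesssim\eta^m$ for every $\eta$, so $\mu(\Sing_{m,n})=0$.
\end{proof}

\begin{proof}[Upper bound in Theorem \ref{thmA}]
Marnat and Moshchevitin \cite{MM} proved the following. If $1,x_1,\dots,x_n$ are rationally independent and $\hat w(x)$ is finite, then $w(x)\ge\hat w(x)G$, where $G$ is the positive root of $1+G+\dots+G^{n-1}=\hat w(x)$. Hence $w(x)\ge\sigma L$ for every $x\in\Sing_n(\sigma)$ outside the rational hyperplanes.

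Suppose that $\mu$ has decay exponent $\gamma>n/(1+\sigma L)$. We may assume $\gamma<1$. Letting $\delta\to0$ in Lemma \ref{first} shows that rational hyperplanes are $\mu$-null. Choose $w'$ with $n<w'<\sigma L$ and $\gamma(1+w')>n$. Then
\[\sum_{u\ne0}\mu\{\|u\cdot x\|\le|u|^{-w'}\}\lesssim\sum_{u\ne0}\big(|u|^{-w'}+|u|^{-\gamma(1+w')}\big)<\infty.\]
By the Borel--Cantelli lemma, $w(x)\le w'$ almost everywhere. Thus $\mu(\Sing_n(\sigma))=0$. Since $1+\sigma L=1+L+\dots+L^n$, the proof is complete.
\end{proof}

\end{document}
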